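\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\HS{\mathrm{HS}}
\def\tr{\operatorname{tr}}
\def\ip#1{\langle #1\rangle}

\title{How large can a high-dimensional tennis ball be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers and Wyczesany asked how large $m$ must be for the $\e$-expansion of the image of every continuous odd map $S^m\to S^n$ to contain a $k$-dimensional linear subsphere. We determine the answer up to absolute constants for every $\e\in(0,\pi/2)$ and all $k$ with $k_0(\e)\le k\le c(\e)n$. The critical dimension satisfies $m/(n-m)\asymp\cos^4\e/\sin^2\e$, whereas concentration of measure gives $\cos^2\e/\sin^2\e$. The upper bound comes from an inequality for Gaussian widths, which we prove by Morse theory. A multiscale construction shows that the fourth power is correct.
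\end{abstract}

\section{Introduction}

How much linear structure does a subset of the sphere acquire from being topologically large? For sets of large measure there is a classical answer, which underlies Milman's proof \cite{Milman} of Dvoretzky's theorem: a small neighbourhood of the set contains the unit sphere of a high-dimensional subspace, and a random subspace will do. Gowers and Wyczesany \cite{GW} proposed the following topological substitute for largeness.

\begin{definition}
A set $X\subset S^n$ is an $m$-dimensional \emph{topological subsphere} if $X=f(S^m)$ for some continuous odd map $f$. A $k$-dimensional \emph{linear subsphere} is the unit sphere of a subspace of dimension $k+1$. The \emph{$\e$-expansion} $X_\e$ is the set of points within geodesic distance $\e$ of $X$.
\end{definition}

Their paper is organized around the following problem \cite[Question 1.2]{GW}.

\begin{question}\label{q}
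Let $0<\e<\pi/2$ and $1\le k\le n$. What is the least integer $m=m(n,k,\e)$ such that $X_\e$ contains a $k$-dimensional linear subsphere whenever $X\subset S^n$ is an $m$-dimensional topological subsphere?
\end{question}

They proved that $m(n,1,\e)\ge\alpha n$ for certain very small constants $\alpha$ and $\e$, and they called their examples \emph{tennis balls}.

In the other direction, the known bound comes from concentration of measure. Gordon's escape theorem \cite{Gordon88} and the Borsuk--Ulam theorem imply that a typical point of $S^n$ lies within distance $\arccos\sqrt{m/n}+o(1)$ of $X$. This is an asymptotic form of the waist inequality (see \cite{Gromov}, and \cite[Theorem 4.1]{AK} for zero sets of odd maps). It gives
\begin{equation}\label{conc}
m(n,k,\e)\le(\cos^2\e+o(1))\,n\qquad\text{when }k=o(n).
\end{equation}
As noted in \cite{GW}, one cannot do better if $X_\e$ is required to contain \emph{almost all} linear subspheres of dimension $k$. What happens when a single subsphere is enough was left open.

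Our main theorem answers Question \ref{q} up to absolute constants. It shows that \eqref{conc} has the right order of codimension when $\e$ is small, but the wrong order of magnitude when $\e$ is close to $\pi/2$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$, and for each $\e\in(0,\pi/2)$ a constant $c(\e)>0$, with the following property. If
\[\frac1\e+\frac{C\log(2/\cos\e)}{\cos^2\e}\le k\le c(\e)n,\]
then $m=m(n,k,\e)$ satisfies
\[c\,\frac{\cos^4\e}{\sin^2\e}\le\frac m{n-m}\le4\,\frac{\cos^4\e}{\sin^2\e}.\]
The upper bound holds for all $1\le k\le c(\e)n$.
\end{theorem}

Some lower restriction on $k$ is necessary. By the Borsuk--Ulam theorem, a $k$-dimensional topological subsphere contains $k+1$ orthonormal vectors, so $m(n,k,\e)=k$ whenever $k\le\tan^2\e$. Thus for $\e\ge\pi/4$ our restriction is best possible apart from the factor $C\log(2/\cos\e)$.

The upper bound follows from an explicit statement.

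\begin{theorem}\label{positive}
Let $X\subset S^n$ be a topological subsphere of dimension $m\ge2$, and let $\alpha=(m-1)/(n+1)$. If
\[0<\cos\e\le\Bigl(\frac{\sqrt\alpha}{2-\sqrt\alpha}\Bigr)^{1/2}-2\sqrt{\frac{k+1}{m-1}},\]
then $X_\e$ contains a $k$-dimensional linear subsphere.
\end{theorem}

This replaces $\cos^2\e$ in \eqref{conc} by $4\cos^4\e/(1+\cos^2\e)^2$, which is strictly smaller for every $\e$. So concentration of measure never gives the exact threshold.

Behind Theorem \ref{positive} is an inequality that does not mention the ambient dimension. For a compact set $T$ let $w(T)=\E\max_{y\in T}\ip{g,y}$ be its Gaussian width, where $g$ is a standard Gaussian vector. Let $w_j(T)$ be the maximum of $w(PT)$ over all orthogonal projections $P$ of rank $j$.

\begin{theorem}\label{width}
Let $X=-X$ be a compact subset of $S^n$ and let $j\ge1$. If there is no continuous odd map from $X$ to $S^j$, then
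\[w(X)\ge\frac12\Bigl(w_j(X)+\frac j{w_j(X)}\Bigr).\]
\end{theorem}

The right-hand side is at least $\sqrt j$, which is essentially the bound that gives \eqref{conc}. The extra information is that if all the projections of rank $j$ are thin, then $X$ itself is much wider than a linear subsphere. Hence we can choose our subspace at random either from the whole space or from the range of a well-chosen projection, and one of these choices beats \eqref{conc}.

When $k$ is fixed and $\e\to0$ we do not determine the order of magnitude of the codimension, but we do obtain polynomial bounds.

\begin{theorem}\label{smallk}
For each $k\ge1$ there is a constant $C_k$ such that if $0<\e<1/2$ and $n$ is sufficiently large, then
\[c\,\e^2\le1-\frac{m(n,k,\e)}n\le C_k\,\e^{2k/(k+2)}\log(1/\e).\]
When $k=1$ the lower bound can be improved to $c\,\e$.
\end{theorem}

We prove Theorems \ref{width} and \ref{positive} in \S\ref{s:pos}. The two constructions needed for the lower bound are in \S\ref{s:large} and \S\ref{s:small}, and we combine the estimates in \S\ref{s:together}. In the conclusion we return to the normed spaces that motivated \cite{GW}, and confirm a prediction made there.

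\section{Finding a linear subsphere}\label{s:pos}

\subsection{Notation and Gaussian tools}

Throughout, $N=n+1$, $M=m+1$ and $K=k+1$. We write $|\cdot|$ for any Euclidean or Hilbert norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The letters $c$ and $C$ stand for positive absolute constants that may change from line to line. We set $h_X(x)=\max_{y\in X}\ip{x,y}$. A unit vector $x$ belongs to $X_\e$ if and only if $h_X(x)\ge\cos\e$.

We use three standard facts, for which see \cite{Gordon85,LT}.

\emph{The Chevet--Gordon inequalities.} If $S$ is a compact subset of a unit sphere, $T$ is a compact subset of a unit ball, and $G$ is a standard Gaussian matrix of the appropriate size, then
\begin{equation}\label{gordon}
w(T)-w(S)\le\E\min_{x\in S}\max_{y\in T}\ip{Gx,y}\le\E\max_{x\in S}\max_{y\in T}\ip{Gx,y}\le w(T)+w(S).
\end{equation}

\emph{Gaussian concentration.} An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $\exp(-t^2/2L^2)$. If $F_1,\dots,F_s$ are such functions, then
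\begin{equation}\label{max}
\E\max_iF_i\le\max_i\E F_i+L\sqrt{2\log s}.
\end{equation}

\emph{Dudley's inequality.} If $T$ can be covered by $\mathcal N(s)$ balls of radius $s$, then $w(T)\le C\int_0^\infty\sqrt{\log\mathcal N(s)}\,ds$.

\subsection{The width inequality}

The topological ingredient is that a bound on Morse indices is a bound on homotopy dimension. This principle is familiar from the work of Andreotti and Frankel \cite{AF}, and from the theory of $p$-convexity \cite{Sha}, where the index is controlled by partial traces of the Hessian, as it will be here.

\begin{lemma}\label{morse}
Let $u:\R^N\to\R$ be even, continuous and smooth away from $0$, with $u(y)\to\infty$ as $|y|\to\infty$. Suppose that at every non-zero critical point the Hessian of $u$ has at most $j$ non-positive eigenvalues. Then for every $t<u(0)$ there is a continuous odd map from $\{u\le t\}$ to $S^j$.
\end{lemma}

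\begin{proof}
By Sard's theorem we may increase $t$ slightly and assume that it is a regular value. The set $\{u\le t\}$ does not contain $0$, so its quotient $W$ by the antipodal map is a compact manifold with boundary.

Make a $C^2$-small perturbation of $u$ on $W$, supported away from the boundary, to obtain a Morse function. Having at least $N-j$ positive eigenvalues is an open condition, so all the new critical points have index at most $j$. Therefore $W$ is homotopy equivalent to a CW complex of dimension at most $j$ \cite[\S3]{Milnor}.

We may assume that $j<N-1$. By cellular approximation, the radial projection $W\to\R P^{N-1}$ is homotopic to a map into $\R P^j$. Lifting the homotopy to the double covers gives the odd map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Write $h=h_X$ and $b=w_j(X)/\sqrt j$, so that $0<b<1$. Define
\[\Phi(y)=\E\,h(y+g/\sqrt j).\]
This function is smooth, even and $1$-Lipschitz. We have $\Phi\ge h$ by Jensen's inequality, and $\Phi(0)=w(X)/\sqrt j$. Our task is to show that $\Phi(0)\ge(b+b^{-1})/2$.

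Fix $y$ and let $\xi=\nabla h(y+g/\sqrt j)$. Almost surely $\xi$ exists and belongs to $X$. We have $\nabla\Phi(y)=\E\xi$, and Gaussian integration by parts gives $\nabla^2\Phi(y)=\sqrt j\,\E\,g\otimes\xi$. If $P$ is an orthogonal projection of rank $j$, then $\E\ip{Pg,\xi}\le w(PX)\le b\sqrt j$. Since $|\xi|=1$, we also have
\[\E\ip{Pg,\xi}=\E\ip{Pg,\xi-\E\xi}\le\sqrt j\,\sqrt{1-|\E\xi|^2}.\]
It follows that
\begin{equation}\label{trace}
\frac1j\tr\bigl(P\,\nabla^2\Phi(y)\bigr)\le\min\Bigl\{b,\sqrt{1-|\nabla\Phi(y)|^2}\Bigr\}.
\end{equation}

Let $q(s)=\min\{b,(1+s^2)^{-1/2}\}$. Given $\eta>0$, choose a smooth function $\kappa$ with $q+\eta\le\kappa\le q+2\eta$, and set
\[u(y)=\int_0^{|y|}s\,\kappa(s)\,ds-\Phi(y).\]
Since $\kappa\ge\eta$, the function $u$ tends to infinity with $|y|$.

Let $y\ne0$ be a critical point of $u$ and let $s=|y|$, so that $\nabla\Phi(y)=\kappa(s)y$. Either $\kappa(s)>b$ or $\kappa(s)>(1+s^2)^{-1/2}$, and in the second case
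\[\kappa(s)^2>1-s^2\kappa(s)^2=1-|\nabla\Phi(y)|^2.\]
So in both cases $\kappa(s)$ exceeds the right-hand side of \eqref{trace}. As a quadratic form on $y^\perp$, the Hessian of $u$ is $\kappa(s)I-\nabla^2\Phi(y)$. It therefore has positive trace on every $j$-dimensional subspace of $y^\perp$, and cannot be non-positive on a $(j+1)$-dimensional subspace of $\R^N$. Thus Lemma \ref{morse} applies.

Since $X$ has no odd map to $S^j$, the lemma shows that for every $R>0$ there is some $x\in X$ with $u(Rx)\ge u(0)=-\Phi(0)$. But $\Phi(Rx)\ge h(Rx)=R$. Letting $\eta\to0$, we deduce that
\[\Phi(0)\ge R-\int_0^Rs\,q(s)\,ds.\]
For $R\ge\sqrt{b^{-2}-1}$ the integral equals $\frac12(b^{-1}-b)+\sqrt{1+R^2}-b^{-1}$. Letting $R\to\infty$ completes the proof.
\end{proof}

\subsection{From widths to subspheres}

\begin{proof}[Proof of Theorem \ref{positive}]
By the Borsuk--Ulam theorem we may apply Theorem \ref{width} with $j=m-1$. Let $b=w_j(X)/\sqrt j$ and $\beta=\max\{b,w(X)/\sqrt N\}\le1$. Since $t+t^{-1}$ is decreasing on $(0,1]$,
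\[\beta\ge\frac{\sqrt\alpha}2\Bigl(b+\frac1b\Bigr)\ge\frac{\sqrt\alpha}2\Bigl(\beta+\frac1\beta\Bigr),\]
and therefore $\beta^2\ge\sqrt\alpha/(2-\sqrt\alpha)$.

By the definition of $\beta$, there is a subspace $V$ of dimension $D\in\{j,N\}$ such that $w(P_VX)=\beta\sqrt D$. Let $G:\R^K\to V$ be a standard Gaussian matrix. By \eqref{gordon},
\[\E\Bigl(\min_{\theta\in S^k}h_X(G\theta)-\|G\|\cos\e\Bigr)\ge(\beta-\cos\e)\sqrt D-2\sqrt K\ge0.\]
Hence there is a non-zero $G$ such that $h_X(G\theta)\ge\|G\|\cos\e$ for every $\theta\in S^k$. This $G$ is injective, and the unit sphere of its range lies in $X_\e$.
\end{proof}

\section{The construction for large radii}\label{s:large}

Theorem \ref{width} tells us what to look for. If $X$ contains a large, nearly flat disc, then it correlates well with the subspace parallel to that disc. To avoid this we share the norm equally among $J$ geometrically decreasing scales, much as in Assouad's embeddings \cite{Assouad}. Any one scale then contributes only $J^{-1/2}$, but the width of $X$ rises to $\sqrt{mJ}$. Balancing $J^{-1/2}$ against $\sqrt{mJ/n}$ gives $(m/n)^{1/4}$. The difficulty is to prove that no subspace can take advantage of many scales at once.

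\begin{theorem}\label{large}
Let $J$ be a positive integer with $MJ\le cN$. Then there is an $m$-dimensional topological subsphere $X\subset S^n$ such that every $k$-dimensional linear subsphere contains a point $x$ with
\[h_X(x)\le C\Bigl(\frac1{\sqrt J}+\sqrt{\frac{MJ}N}+\sqrt{\frac{\log(2J)}K}\Bigr).\]
\end{theorem}

\subsection{A multiscale map into Hilbert space}

For $z\in S^m$ and $0\le j<J$, let $e_j(z)$ be the unit vector of $L_2(\R^M)$ that is a positive multiple of the function $\omega\mapsto\exp(-2\cdot4^j|\omega-z|^2)$. Then
\begin{equation}\label{kernel}
\ip{e_j(z),e_j(z')}=\exp(-4^j|z-z'|^2),\qquad|e_j(z)-e_j(z')|^2\le2\cdot4^j|z-z'|^2.
\end{equation}
Let $H$ be the orthogonal sum of $J$ copies of $L_2(\R^M)$. For $0\le i\le J$ define
\[e^{(i)}(z)=J^{-1/2}\bigl(e_0(z),\dots,e_{i-1}(z),0,\dots,0\bigr)\in H.\]
Write $e=e^{(J)}$, and let $Y$ be the set of all the points $e^{(i)}(z)$. This is a compact subset of the unit ball of $H$.

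The next lemma is the main step. It says that, after we remove a part that takes few values, $e(z)$ has very little linear correlation with a Gaussian vector, however $z$ depends on that vector.

\begin{lemma}\label{decomp}
Let $g$ be a standard Gaussian vector in $\R^K$, and let $z\in S^m$ be a measurable function of $g$. Then $e(z)=a+r$, where $a$ and $r$ are measurable functions of $g$, $a$ takes at most $4J^3$ values, all of them in $Y$, $r$ takes values in $Y-Y$, and
\[\|\E\,g\otimes r\|_{\HS}\le4/\sqrt J.\]
\end{lemma}

\begin{proof}
Let $z',z_1,\dots,z_{2J^2}$ be independent copies of $z$, and for $x\in S^m$ let $D(x)=\min_l|x-z_l|$. By symmetry, the probability that $z'$ is strictly closer to $z$ than all the $z_l$ are is at most $1/(2J^2+1)$. We may therefore fix the points $z_l$ in such a way that
\begin{equation}\label{sample}
\P\bigl[|z-z'|<D(z)\bigr]\le\frac1{2J^2}.
\end{equation}
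Let $z^*$ be the first of the $z_l$ at distance $D(z)$ from $z$. Let $i$ be the number of $j\in\{0,\dots,J-1\}$ such that $2^jD(z)\le1$. Define
\[a=e^{(i)}(z^*),\qquad r_1=e^{(i)}(z)-e^{(i)}(z^*),\qquad r_2=e(z)-e^{(i)}(z),\]
and $r=r_1+r_2$. Then $a$ takes at most $2J^2(J+1)\le4J^3$ values, and $r=e(z)-a\in Y-Y$.

By \eqref{kernel},
\[|r_1|^2\le\frac2J\sum_{j<i}4^jD(z)^2\le\frac8{3J}.\]
The coordinates of $g$ are orthonormal, so Bessel's inequality gives $\|\E\,g\otimes r_1\|_{\HS}^2\le8/(3J)$.

For $r_2$ we use the positivity of the functions $e_j(z)$, through a weak form of the level-one inequality (compare \cite{Talagrand}). If $v$ is a non-negative random variable and $\theta$ is a unit vector, then by H\"older's inequality
\[\E\ip{g,\theta}v\le3^{1/4}(\E v^{4/3})^{3/4}\le3^{1/4}(\E v)^{1/2}(\E v^2)^{1/4}.\]
Thus $|\E\,vg|^2\le\sqrt3\,(\E v)(\E v^2)^{1/2}$. The $j$th component of $r_2$ is $J^{-1/2}v_j$, where
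\[v_j=\mathbf 1_{[2^jD(z)>1]}\,e_j(z).\]
Apply the inequality to $v_j(\omega)$, integrate over $\omega$ and use the Cauchy--Schwarz inequality. Since $|v_j|\le1$, we obtain
\begin{equation}\label{level}
\|\E\,g\otimes v_j\|_{\HS}^2\le\sqrt3\,|\E v_j|.
\end{equation}

To estimate the right-hand side, let
\[q_j=\E\,\mathbf 1_{[2^jD(z)>1]}\exp\bigl(-4^jD(z)^2/2\bigr).\]
Summing inside the expectation shows that $\sum_jq_j\le\sum_{s\ge0}\exp(-4^s/2)<1$. By \eqref{sample}, outside an event of probability at most $J^{-2}$ we have $|z-z'|\ge\max\{D(z),D(z')\}$. Therefore
\[|\E v_j|^2=\E\,\mathbf 1_{[2^jD(z)>1]}\mathbf 1_{[2^jD(z')>1]}\exp(-4^j|z-z'|^2)\le J^{-2}+q_j^2.\]
It follows that $\sum_j|\E v_j|\le2$, so \eqref{level} gives $\|\E\,g\otimes r_2\|_{\HS}^2\le2\sqrt3/J$. Finally, $\sqrt{8/3}+(2\sqrt3)^{1/2}<4$.
\end{proof}

\subsection{The definition of $X$}

By \eqref{kernel}, $|e(z)-e(-z)|^2\ge2-2\exp(-4)$. By compactness there is an orthogonal projection $\Pi$ of finite rank on $H$ such that $|\Pi(e(z)-e(-z))|\ge1$ for every $z$.

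Each $e^{(i)}$ is $2^J$-Lipschitz, so for $s\le1$ the set $Y$ is covered by $(J+1)(3\cdot2^J/s)^M$ balls of radius $s$. By Dudley's inequality,
\[w:=w(\Pi Y)\le C\sqrt{MJ}.\]
We take the constant $c$ in Theorem \ref{large} small enough to ensure that $w\le\sqrt N/10$ and that $N$ is larger than any absolute constant needed below.

Let $\mathcal R$ be the set of all measurable functions $r$ of $g\in\R^K$ that take values in $Y-Y$ and satisfy $\|\E\,g\otimes r\|_{\HS}\le4/\sqrt J$.

\begin{lemma}\label{matrix}
There is a bounded linear map $G:H\to\R^N$ such that
\begin{enumerate}
\item[(i)] $|G(e(z)-e(-z))|\ge\sqrt N/2$ for every $z\in S^m$;
\item[(ii)] $|Gy|\le2\sqrt N$ for every $y\in Y$;
\item[(iii)] $\E_g\ip{Ug,Gr}\le C\bigl(\sqrt{KMJ}+\sqrt{KN/J}\bigr)$ for every $r\in\mathcal R$ and every linear map $U:\R^K\to\R^N$ with $\|U\|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian matrix on the range of $\Pi$, and zero on its kernel. The normalizations of the vectors $\Pi(e(z)-e(-z))$ lie in the convex hull of $\Pi Y-\Pi Y$, so they form a set of width at most $2w$. The unit ball of $\R^N$ has width at least $\frac34\sqrt N$. Hence \eqref{gordon} gives
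\[\E\min_z|G(e(z)-e(-z))|\ge0.55\sqrt N,\qquad\E\max_{y\in Y}|Gy|\le1.1\sqrt N.\]
By concentration, each of (i) and (ii) holds with probability at least $9/10$.

For (iii), let $\sigma(U)=\sup_{r\in\mathcal R}\E_g\ip{Ug,Gr}$, which is a seminorm in $U$. Fix $U$ with $\|U\|\le1$. Moving the supremum inside the expectation, we find that
\[\E_G\,\sigma(U)\le\E_g\E_G\max_{y\in Y-Y}\ip{Ug,Gy}\le2w\sqrt K.\]
Also, $\E_g\ip{Ug,Gr}$ is the Hilbert--Schmidt inner product of $G$ with $\E\,Ug\otimes r$. So $\sigma(U)$ is a $4/\sqrt J$-Lipschitz function of $G$.

The operator-norm unit ball has a $\frac12$-net of size at most $5^{KN}$, and the supremum of a seminorm over the ball is at most twice its maximum over the net. By \eqref{max},
\[\E_G\sup_{\|U\|\le1}\sigma(U)\le4w\sqrt K+\frac8{\sqrt J}\sqrt{2KN\log5}.\]
By Markov's inequality, (iii) holds with probability at least $1/2$.
\end{proof}

Fix such a $G$, and let $X$ be the image of the continuous odd map
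\[z\mapsto\frac{G(e(z)-e(-z))}{|G(e(z)-e(-z))|}.\]

\subsection{Proving that no linear subsphere is close to $X$}

\begin{proof}[Proof of Theorem \ref{large}]
Let $F(x)=\max_z\ip{x,Ge(z)}$. By (i), and since $h_X\ge0$,
\[h_X(x)\le\frac2{\sqrt N}\bigl(F(x)+F(-x)\bigr).\]
Write the given linear subsphere as $U(S^k)$, where $U:\R^K\to\R^N$ is a linear isometry. Choose $z$ as a measurable function of $g$ so that $F(Ug)=\ip{Ug,Ge(z)}$, and let $e(z)=a+r$ as in Lemma \ref{decomp}. By (ii) and \eqref{max},
\[\E\ip{Ug,Ga}\le2\sqrt N\sqrt{2\log(4J^3)},\]
while $\E\ip{Ug,Gr}$ is bounded by (iii). Since $g$ is symmetric, it follows that
\[\E\,h_X(Ug)\le\frac4{\sqrt N}\,\E F(Ug)\le C\Bigl(\sqrt{\log(2J)}+\sqrt{KMJ/N}+\sqrt{K/J}\Bigr).\]
The left-hand side is at least $\frac34\sqrt K\min_{\theta\in S^k}h_X(U\theta)$, which proves the theorem.
\end{proof}

\section{The construction for small radii}\label{s:small}

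When $\e$ is small we need an example of small codimension. For this we use the graph of a random polynomial. Given an odd integer $p\ge3$, let
\[\tau=\int_{S^k}\theta_1^{2p}\,d\theta=\prod_{i=0}^{p-1}\frac{2i+1}{K+2i},\]
where $d\theta$ is the uniform probability measure.

\begin{theorem}\label{small}
Let $1\le d<n$ and $\delta=d/N$, and suppose that $\delta\ge C\tau K\log(p/\delta)$. Then there is a topological subsphere $X\subset S^n$ of dimension $m=n-d$ such that $X_\e$ contains no $k$-dimensional linear subsphere whenever $\e^2\le c\,\delta/(p\log p)$.
\end{theorem}

Let $A:(\R^M)^{\otimes p}\to\R^d$ be a standard Gaussian matrix, and for $z\in S^m$ let $\varphi(z)=A(z^{\otimes p})$. The coordinates of $\varphi$ are independent odd Gaussian fields with covariance $\ip{z,z'}^p$. We first show that $\varphi$ is very unlikely to be almost linear on a given subspace.

\begin{lemma}\label{nonlinear}
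Let $U:\R^K\to\R^M$ be a linear isometry. The probability that $\varphi\circ U$ is within distance $\sqrt d/4$ of a linear map in $L_2(S^k;\R^d)$ is at most $\exp(-d/(120\tau))$.
\end{lemma}

\begin{proof}
The operator on $L_2(S^k)$ with kernel $\ip{\theta,\theta'}^p$ has finite rank and trace $1$, and the squares of its eigenvalues add up to $\tau$. The linear functions form a $K$-dimensional space of eigenfunctions, with eigenvalue
\[\int\theta_1^{p+1}\,d\theta\le\int\theta_1^4\,d\theta=\frac3{K(K+2)}\le\frac3{4K}.\]
So the squared distance from $\varphi\circ U$ to the space of linear maps has the form $Z=\sum_i\lambda_ig_i^2$, where the $g_i$ are independent standard Gaussians, $\lambda_i\ge0$, $\sum_i\lambda_i\ge d/4$ and $\sum_i\lambda_i^2\le d\tau$.

The inequality $\E\exp(-s(g_i^2-1))\le\exp(s^2)$, valid for $s\ge0$, implies that $\P[Z\le\E Z-t]\le\exp(-t^2/(4d\tau))$. Now take $t=3d/16$.
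\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
If $v$ is a unit tangent vector at $z\in S^m$, then the derivative of $z^{\otimes p}$ in the direction $v$ is a sum $t(z,v)$ of $p$ orthonormal tensors. The vectors $t(z,v)\otimes y$, with $y\in S^{d-1}$, have norm $\sqrt p$ and are $Cp^2$-Lipschitz functions of $(z,v,y)$. So for $s\le1$ they are covered by $(Cp^2/s)^{2N}$ balls of radius $s\sqrt p$. By the inequalities of Dudley and Markov, with probability at least $1/2$ the map $\varphi$ is $\Lambda$-Lipschitz for the Euclidean metric, where
\[\Lambda=C\sqrt{Np\log p}\ge\sqrt d.\]

Let $\eta=\sqrt d/(8\Lambda)$. The set of isometries $\R^K\to\R^M$ has an $\eta$-net, in the operator norm, of size at most $(3/\eta)^{KM}\le\exp(CKN\log(p/\delta))$. By our hypothesis on $\delta$, the probability that the event in Lemma \ref{nonlinear} occurs for some member of the net is less than $1/2$. We may therefore fix a $\Lambda$-Lipschitz $\varphi$ for which it occurs for no member. Then
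\begin{equation}\label{far}
\max_{\theta\in S^k}|\varphi(U\theta)-B\theta|>\sqrt d/8
\end{equation}
for every isometry $U$ and every linear map $B$.

Let $\psi:\R^M\to\R^d$ be the positively homogeneous extension of $\varphi/\Lambda$. Since $\varphi$ is odd, $|\psi(z)|\le|z|$, and hence $\psi$ is $2$-Lipschitz. Let $X$ be the intersection of the graph of $\psi$ with the unit sphere of $\R^M\oplus\R^d=\R^N$. This is an $m$-dimensional topological subsphere.

Let $\e\le\sqrt d/(100\Lambda)$, and suppose that $X_\e$ contains the unit sphere of a $K$-dimensional subspace $E$. For every $(z,y)\in E$ we then have
\[|y-\psi(z)|\le3\e(|z|+|y|)\le3\e\bigl(2|z|+|y-\psi(z)|\bigr),\]
and therefore $|y-\psi(z)|\le12\e|z|$. In particular $z=0$ implies $y=0$, so $E$ is the graph of a linear map on a $K$-dimensional subspace of $\R^M$. On the unit sphere of that subspace, $\varphi$ is uniformly within $12\e\Lambda<\sqrt d/8$ of a linear map. This contradicts \eqref{far}.
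\end{proof}

\section{Putting the estimates together}\label{s:together}

A topological subsphere contains topological subspheres of every smaller dimension. So an example of dimension $m$ shows that $m(n,k,\e)>m$.

\begin{proof}[Proof of Theorem \ref{main}]
Write $t=\cos\e$. By taking $c(\e)$ small we may assume that both $n$ and $n/k$ are large in terms of $\e$.

The inequality $\sqrt\alpha/(2-\sqrt\alpha)>t^2$ is equivalent to
\[\frac\alpha{1-\alpha}>\frac{4t^4}{(1-t^2)(1+3t^2)}.\]
It therefore holds for the number $\alpha_0$ defined by $\alpha_0/(1-\alpha_0)=4t^4/(1-t^2)$. So Theorem \ref{positive} applies with $m=\lfloor\alpha_0n\rfloor$, which proves the upper bound.

For the lower bound, suppose first that $\e\le\e_0$, where $\e_0$ is a small absolute constant. Apply Theorem \ref{small} with $p=5$ and $d=\lceil C_1\e^2N\rceil$, where $C_1$ is large enough for its conclusion to apply to $\e$. Since $K\ge1/\e$, we have $\tau K\le945K^{-4}\le945\e^4$. Hence, if $\e_0$ is small enough, the hypothesis on $\delta$ holds and $d\le n/2$. For $m=m(n,k,\e)$ we obtain
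\[\frac m{n-m}\ge\frac{n-d}d\ge\frac c{\sin^2\e}.\]

If $\e>\e_0$, apply Theorem \ref{large} with $J=\lceil C_2t^{-2}\rceil$ and $M=\lfloor c_2t^4N\rfloor$. Choose $C_2$ large, then $c_2$ small, and then the constant $C$ in the hypothesis on $k$ large. The bound in Theorem \ref{large} is then less than $t$, so $m(n,k,\e)\ge M\ge ct^4n$. This is enough, since $\sin\e\ge\sin\e_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallk}]
The bound $c\e^2$ follows from the upper bound in Theorem \ref{main}.

For the bound in the other direction we may assume that $\e$ is small in terms of $k$. Choose an odd $p$ between $\e^{-4/(k+2)}$ and $2\e^{-4/(k+2)}$, and let
\[d=\bigl\lceil B_k\,\e^{2k/(k+2)}\log(1/\e)\,N\bigr\rceil.\]
We have
\[\tau=\frac{\Gamma(K/2)\Gamma(p+1/2)}{\sqrt\pi\,\Gamma(p+K/2)}=O_k(p^{-k/2})=O_k(\e^{2k/(k+2)}).\]
Moreover $\log(p/\delta)\le C\log(1/\e)$ and $\delta/(p\log p)\ge cB_k\e^2$. So Theorem \ref{small} gives the result if the constant $B_k$ is large enough.

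Finally, let $k=1$ and $L=\lceil\pi/(2\e)\rceil$. We claim that $X_\e$ contains a great circle whenever $L(n-m)<n$. Let $X=f(S^m)$, and extend $f$ homogeneously to $\R^M$. Choose a subspace $V\subset\R^N$ of even dimension at least $n$, and give it an orthogonal complex structure. The map
\[(u,z_1,\dots,z_L)\mapsto\bigl(f(z_l)-\exp(\pi il/L)\,u\bigr)_{l=1}^L\]
from $V\oplus(\R^M)^L$ to $(\R^N)^L$ is continuous and odd, and its domain has the larger dimension. By the Borsuk--Ulam theorem it vanishes at some non-zero point. At that point $u\ne0$, because $|f(z)|=|z|$. Thus $X$ contains $2L$ equally spaced points of a great circle, which proves the claim.
\end{proof}

\section{Conclusion}

Gowers and Wyczesany arrived at Question \ref{q} while studying a question of Milman about well-complemented, almost Euclidean subspaces. Given a norm $\nu$ on $\R^N$ with dual norm $\nu^*$, a point $x\in S^n$ is \emph{$\eta$-good} if $\nu(x)\nu^*(x)\le1+\eta$. They showed in \cite{GW2} that a norm equivalent to the Euclidean norm within a factor $2$ need not have a great circle of good points. In \cite[\S5]{GW} they predicted that the good points nevertheless always form a set whose topological dimension, in a suitable sense, is proportional to $N$.

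This is true, and it follows from the method of Lyusternik and Schnirelmann. The \emph{genus} $\gamma(T)$ of a non-empty compact symmetric set $T\subset S^n$ is the least $j$ for which there is a continuous odd map $T\to S^{j-1}$, and $\gamma(\emptyset)=0$. Genus is subadditive and monotone under odd maps, and $T$ has a closed symmetric neighbourhood of the same genus \cite[\S II.5]{Struwe}.

\begin{proposition}
Suppose that $|x|\le\nu(x)\le D|x|$ for every $x\in\R^N$. Then the set $T$ of $\eta$-good points satisfies
\[\gamma(T)\ge\frac N{1+\log D/\log(1+\eta)}.\]
\end{proposition}

\begin{proof}
Let $A_t=\{x\in S^n:\nu(x)\le t\}$, and let $O$ be an open symmetric neighbourhood of $T$ whose closure has genus $\gamma(T)$. If $x\in A_{(1+\eta)t}\setminus O$, then $\nu^*(x)>1/t$, so there is a vector $y$ with $\ip{x,y}>\nu(y)/t$. This condition is convex in $y$ and open in $x$. A partition of unity therefore gives a continuous choice $y(x)$, which we make odd by passing to $(y(x)-y(-x))/2$.

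Since $|y(x)|>\nu(y(x))/t$, the normalization of $y(x)$ lies in $A_t$. It follows that $\gamma(A_{(1+\eta)t})\le\gamma(A_t)+\gamma(T)$. Now $\gamma(A_D)=N$ and $A_t$ is empty for $t<1$, so iterating gives the result.
\end{proof}

In particular, the image of $T$ in projective space cannot be deformed into a complex of dimension less than $\gamma(T)-1$. Theorem \ref{width} also applies to $T$.

We finish with two questions that remain open. The first is the exact limiting value of $m(n,k,\e)/n$ in the range of Theorem \ref{main}. We have shown that it is not $\cos^2\e$, but our upper and lower bounds differ by a constant factor. The second is the correct exponent in Theorem \ref{smallk}. For great circles, the critical codimension lies between $c\,\e n$ and $C\e^{2/3}\log(1/\e)\,n$.

\end{document}
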